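\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{mainresult}{Main Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fam}{\mathcal{S}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\one}[1]{\mathbf{1}[#1]}

\title{Which Contracts Are Complex?\\ A Zero--One Law and Two Characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

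\begin{document}
\maketitle

\begin{abstract}
In the combinatorial-action contract model, an agent chooses a subset of $n$ hidden actions, with rewards and costs given by set functions $f$ and $c$. The complexity of finding a good contract has so far been studied one class of functions at a time. D\"utting, Feldman, Gal-Tzur and Rubinstein (SODA'26) proved exponential communication bounds for the full submodular and supermodular classes, and asked about their subclasses. We give criteria that apply to all classes with mild closure properties.

First, approximation obeys a zero--one law. In time, in value queries and in communication, an efficient $2^{n^{1-\delta}}$-approximation yields an efficient $(1+\eps)$-approximation, and both exist exactly when the optimal welfare can be estimated efficiently. Second, for any class of subadditive rewards facing supermodular costs, polynomial communication suffices for approximation exactly when a fat-shattering dimension of the class is polynomial. Third, for the exact optimum, no protocol does more than polynomially better than sending the entire function, even with a best-response oracle.

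These criteria reverse the usual order of difficulty. Against supermodular costs, coverage rewards admit near-optimal contracts with two short messages, although we show that they are NP-hard to approximate within $2^{n^{1-\delta}}$. Gross substitutes rewards require $2^{\Omega(\sqrt n)}$ bits even for a $2^{\Omega(\sqrt n)}$-approximation.
\end{abstract}

\section{Introduction}

A principal who cannot observe an agent's effort can still pay for results. Algorithmic contract design asks how hard it is to choose such payments well \cite{DFT24}.

The basic combinatorial setting with one agent is due to D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK21}. The agent (he) chooses a set $S\subseteq[n]$ of actions, bears a cost $c(S)$, and generates an expected reward $f(S)$ for the principal (she). She promises him a share $\alpha\in[0,1]$ of the reward. He then chooses a set maximizing $\alpha f(S)-c(S)$, and she keeps $(1-\alpha)f(S)$. The task is to find the best $\alpha$.

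Our understanding of this task consists of results about particular classes. It is easy for gross substitutes (GS) rewards with additive costs \cite{DEFK21}, and for supermodular rewards with submodular costs \cite{DFG24,DDPP24}. For submodular rewards with additive costs it is NP-hard to approximate within any constant \cite{EFS24}. D\"utting, Feldman, Gal-Tzur and Rubinstein \cite{DFGR26} introduced a model in which $f$ and $c$ are held by different parties. They showed that the exact optimum requires exponential communication in the three remaining submodular/supermodular combinations, even with a best-response oracle, and they proposed the study of strict subclasses. Their results also do not say whether approximation is possible, without an oracle, in the standard economic case of submodular rewards and supermodular costs.

We answer these questions by identifying what makes a class hard. Approximating the optimal contract is precisely as hard as estimating welfare. In communication, when one function is unrestricted, both the approximate and the exact problem are governed by a combinatorial parameter of the other function's class.

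\subsection{Our Contribution}

We call a class of set functions \emph{regular} if it contains the additive functions and is closed under scaling, direct sums and adding an additive function. The GS, coverage, submodular, XOS, subadditive and supermodular classes are all regular. \emph{Efficient} means polynomial in $n$, in the bit length of the values, and in $1/\eps$. Table~\ref{tab:overview} summarizes the communication results.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{reward} & \textbf{cost} & \textbf{approximation} & \textbf{exact, with best responses}\\
\midrule
a subadditive class & supermodular & surplus dimension (Thm.~\ref{thm:sd}) & description length (Thm.~\ref{thm:exact})\\
\quad coverage & supermodular & polynomial (Cor.~\ref{cor:coverage}) & exponential (Cor.~\ref{cor:exact})\\
\quad GS & supermodular & exponential (Cor.~\ref{cor:gs}) & exponential (Cor.~\ref{cor:exact})\\
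\midrule
a class$^{*}$ & GS and coverage & description length (Prop.~\ref{prop:like}) & description length (Thm.~\ref{thm:exact})\\
\quad GS and coverage & GS and coverage & exponential (Prop.~\ref{prop:like}) & exponential (Cor.~\ref{cor:exact})\\
\bottomrule
\end{tabular}
\caption{The quantity that determines the communication complexity, up to polynomial changes in the parameters. All classes are regular. The starred class must also be closed under adding one fixed symmetric function, as the GS, coverage and submodular classes are.}
\label{tab:overview}
\end{table}

\paragraph{A Zero--One Law for Approximation.}
Our first result needs one further assumption: either the rewards or the costs can express that two actions conflict (Definition~\ref{def:regular}). This holds whenever the rewards are coverage, submodular, XOS or subadditive, and whenever the costs are supermodular.

\begin{mainresult}[Theorem~\ref{thm:law}]
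Fix regular classes of rewards and costs that admit conflicts. For running time, for value queries and for communication, the following are equivalent:
\begin{itemize}\setlength\itemsep{-0.25em}
\item the optimal contract can be efficiently approximated within $2^{n^{1-\delta}}$, for some $\delta>0$;
\item the optimal contract can be efficiently approximated within $1+\eps$;
\item the optimal welfare $\max_S(f(S)-c(S))$ can be efficiently estimated within $1+\eps$.
\end{itemize}
\end{mainresult}

So for such classes a constant, logarithmic or polynomial ratio is never the best achievable. As one consequence, approximation within $2^{n^{1-\delta}}$ is NP-hard for coverage rewards and additive costs (Corollary~\ref{cor:np}). The bounds of \cite{EFS24} exclude constant ratios for this case, and ratio $n^{1/2-\eps}$ for XOS rewards.

\paragraph{The Communication Complexity of Approximation.}
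Next we determine on which side of the law a class falls. Given prices for the actions, the \emph{surplus} of a set $T$ is the largest value of reward minus price over the subsets of $T$. The \emph{surplus dimension} of a class is the fat-shattering dimension of its normalized surplus functions.

\begin{mainresult}[Theorem~\ref{thm:sd}, Corollaries~\ref{cor:coverage} and~\ref{cor:gs}]
Against supermodular costs, a regular class of subadditive rewards admits near-optimal contracts with polynomial communication if and only if its surplus dimension is polynomial. In that case two deterministic messages suffice. The dimension is polynomial for coverage rewards and exponential for GS rewards.
\end{mainresult}

In particular, for submodular $f$ and supermodular $c$, a ratio of $2^{\Omega(\sqrt n)}$ already requires $2^{\Omega(\sqrt n)}$ bits.

\paragraph{The Communication Complexity of the Optimum.}
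The \emph{description length} of a class is the logarithm of the number of its members with $n$ actions and a given bit length. That many bits clearly suffice.

\begin{mainresult}[Theorem~\ref{thm:exact}, Corollary~\ref{cor:exact}]
For every regular class of rewards against supermodular costs, and every regular class of costs against submodular rewards, computing the optimal contract requires the description length of the class, up to polynomial factors. This remains true with polynomially many best-response queries. Moreover, $2^n/\mathrm{poly}(n)$ bits are required even when each of $f$ and $c$ is both GS and coverage.
\end{mainresult}

The three exact communication bounds of \cite{DFGR26} are special cases, up to a polynomial factor.

\paragraph{Scope of our Results.}
Our characterizations are tight only up to polynomials, and our upper bounds depend on the bit length. Randomized algorithms must meet their ratio with probability $2/3$. For ratios in expectation we prove the law with $n^{1-\delta}$ in place of $2^{n^{1-\delta}}$, for queries and communication only.

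We do not classify all pairs in which both classes are restricted. For example, if $f$ and $-c$ both satisfy the GS conditions, then best responses can be computed efficiently \cite{Mur96}. Approximation is then easy, despite the large surplus dimension of GS. We do not determine the complexity of the exact problem for this pair.

\subsection{Our Techniques}

Adding the same large additive function to $f$ and $c$ leaves the welfare of every set unchanged, but it controls the contracts under which the set can be chosen. Both of our constructions exploit this freedom.

\paragraph{A ladder of scales.}
Suppose one of two instances has slightly larger welfare than the other. We alternate copies of the two, let their welfare grow slowly and their rewards grow very quickly, and make different copies conflict. Each later copy of the weaker instance is then dominated by an earlier copy of the stronger one. Any contract within an exponential factor of the optimum must therefore select a copy of the stronger instance, and the order of magnitude of $1-\alpha$ reveals which one. No best response is needed to read off the answer.

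\paragraph{Sketching the surplus.}
A supermodular cost is an additive function plus a monotone penalty. The party who knows the penalty needs only an approximation of the other party's surplus function. Conversely, a supermodular penalty can forbid every set outside any chosen downward-closed family, so every shattered collection yields an instance of set disjointness.

\paragraph{Equal revenue around an arbitrary function.}
In \cite{DFGR26}, both parties' inputs are designed perturbations of an equal-revenue instance. We cannot design the members of an arbitrary class. However, the Sauer--Shelah lemma gives many positions at which their \emph{increments} cross fixed thresholds independently. The other party builds those thresholds into an equal-revenue instance.

\subsection{Related Work}

\paragraph{Combinatorial Contracts.}
Exact algorithms for further classes appear in \cite{FY25,BDFS26}. Given exact best responses, a geometric grid of contracts yields an approximation scheme \cite{DEFK21,DEFK25}. Deng, Li and Liu \cite{DLL26} obtain a scheme independent of the bit length for subadditive rewards and arbitrary costs, resolving another question of \cite{DFGR26}. They also handle approximate best responses, measuring utility at the response that the oracle returns. Our Lemma~\ref{lem:grid} is a close variant of these arguments; the new direction of the equivalence is the converse. The idea of adding an action so that the contract itself reveals the answer to a hard problem is from \cite{EFS24}. Equal-revenue contract instances originate in \cite{DRT19}. Ordering sets by binary index, and simulating an oracle that has few possible answers, are from \cite{DFGR26}.

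\paragraph{Communication, Dimension and Sketching.}
Communication bounds for welfare maximization go back to \cite{NS06}; see also \cite{DV13}. Shattering has been used for one-way communication \cite{KNR99} and for truthful mechanisms \cite{PSS08,DSS15}. The fat-shattering dimension is due to \cite{KS94}. Coverage functions can be sketched by sampling \cite{BDF12}. A multiplicative sketch of $f$ does not suffice here, since welfare may be exponentially smaller than reward, so we sample overlaps instead. Our hard GS functions use known ideas: matroids with many hidden low-rank sets \cite{BH11,JS17}, and sparse paving constructions \cite{Knu74,GS80}.

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:law} proves the zero--one law. Sections~\ref{sec:sd} and~\ref{sec:exact} characterize the communication needed for approximate and for exact contracts.

\section{Model and Preliminaries}\label{sec:model}

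\paragraph{The Optimal Contract Problem.}
Rewards and costs are monotone and vanish on $\emptyset$. A function is \emph{$B$-bit}, for $B\ge1$, if its values are integers in $[0,2^B]$. An instance $\langle n,f,c\rangle$ is $B$-bit if both functions are. Dividing both by $2^B$ makes $f$ a success probability and does not affect the problem.

The agent's utility is $u_a(\alpha)=\max_S(\alpha f(S)-c(S))$. His best response $S_\alpha$ is a maximizer, with ties broken toward larger $f$. The principal's utility is $u_p(\alpha)=(1-\alpha)f(S_\alpha)$, and $\OPT=\max_{\alpha\in[0,1]}u_p(\alpha)$. A contract is a \emph{$\lambda$-approximation} if $u_p(\alpha)\ge\OPT/\lambda$. The \emph{welfare} of $S$ is $w(S)=f(S)-c(S)$, and $W=\max_Sw(S)=u_a(1)$. We write $\beta=1-\alpha$, so that $S$ gives the agent $w(S)-\beta f(S)$.

The following facts are standard (cf.\ \cite{DRT19,DEFK21}).

\begin{observation}\label{obs:basic}
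In a $B$-bit instance:
\begin{enumerate}\setlength\itemsep{-0.25em}
\item[(i)] $f(S_\alpha)\le\frac{u_a(\alpha')-u_a(\alpha)}{\alpha'-\alpha}\le f(S_{\alpha'})$ whenever $\alpha<\alpha'$;
\item[(ii)] $0\le u_p(\alpha)\le w(S_\alpha)$;
\item[(iii)] $\OPT\ge W/(4B)$.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), evaluate each of the two best responses under the other contract. Item (ii) follows from $u_a(\alpha)\ge0$. For (iii), assume $W\ge1$. By (i), $W=\int_0^1f(S_\alpha)\,d\alpha$. Bound the integrand by $\OPT/(1-\alpha)$ up to $1-2^{-B-1}$, and by $2^B$ afterwards. This gives $W\le(B+1)\OPT+\frac12\le2B\cdot\OPT+W/2$.
\end{proof}

\paragraph{Classes of Set Functions.}
A function $v$ is \emph{submodular} (\emph{supermodular}) if each marginal $v(S\cup\{i\})-v(S)$ is nonincreasing (nondecreasing) in $S\not\ni i$. It is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$. Every $v$ with $v(\emptyset)=0$ can be written uniquely as
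\begin{equation}\label{eq:mobius}
v(S)=\sum_{A\ne\emptyset}\mu_A\,\one{S\cap A\ne\emptyset},\qquad
\mu_A=\sum_{S\subseteq A}(-1)^{|A\setminus S|}\big(v([n])-v([n]\setminus S)\big),
\end{equation}
and $v$ is \emph{coverage} if all $\mu_A\ge0$. By \cite{RGP02}, $v$ is \emph{GS} if and only if it is submodular and satisfies the \emph{triple condition}: for all $S$ and distinct $i,j,l\notin S$, the largest of the three sums of the form $v(S\cup\{i,j\})+v(S\cup\{l\})$ is attained at least twice. Matroid rank functions are GS. Additive functions have nonnegative weights. The \emph{direct sum} of $v_1,v_2$ on disjoint action sets $N_1,N_2$ is $v_1(S\cap N_1)+v_2(S\cap N_2)$.

\begin{definition}[Regular Classes and Conflicts]\label{def:regular}
A class is \emph{regular} if it contains the additive functions and is closed under renaming actions, positive scaling, direct sums, and adding an additive function. A reward class $\F$ and a cost class $\C$ \emph{admit conflicts} if $\F$ is closed under adding the functions $\one{S\cap\{i,j\}\ne\emptyset}$, or $\C$ is closed under adding the functions $\one{\{i,j\}\subseteq S}$.
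\end{definition}

We write $\G[n,B]$ for the set of $B$-bit members of a class $\G$ on $[n]$.

\paragraph{Computational Models.}
In the \emph{time} and \emph{query} models an algorithm has value oracles for $f$ and $c$, and pays for its running time or its queries. In the \emph{communication} model Alice holds $f$, Bob holds $c$, they share random bits, and one of them must produce the output. Unless stated otherwise, an algorithm must succeed with probability at least $2/3$. It is \emph{efficient} if its worst-case cost is polynomial in $n$, $B$ and $1/\eps$. Best-response queries, which return $S_\alpha$, are allowed only where we say so.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
Deciding whether two sets $x,y\subseteq[d]$, held by different parties, intersect requires $\Omega(d)$ bits.
\end{fact}

\section{A Zero--One Law for Approximation}\label{sec:law}

An \emph{$\eps$-estimate} of the welfare is a number in $[(1-\eps)W,W]$.

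\begin{theorem}\label{thm:law}
Let $\F$ and $\C$ be regular and admit conflicts. In each of the three models, the following are equivalent for instances with $f\in\F$ and $c\in\C$.
\begin{enumerate}\setlength\itemsep{-0.25em}
\item[(a)] For some $\delta\in(0,1)$, a $2^{n^{1-\delta}}$-approximate contract can be found efficiently.
\item[(b)] An $\eps$-estimate of the welfare can be found efficiently.
\item[(c)] A $(1+\eps)$-approximate contract can be found efficiently.
\end{enumerate}
These equivalences also hold for deterministic algorithms. For randomized algorithms in the query and communication models, the following is equivalent as well.
\begin{enumerate}
\item[(d)] For some $\delta\in(0,1)$, an efficient algorithm achieves $\mathbb{E}[u_p(\alpha)]\ge\OPT/(2n^{1-\delta})$.
\end{enumerate}
\end{theorem}

Taking $\eps=1/3$ shows that (c) implies (a) and (d). We first show that (b) implies (c). We then build the ladder and use it to derive (b) from either (a) or (d).

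\subsection{From Welfare to Contracts}

\begin{lemma}\label{lem:grid}
Statement (b) implies statement (c), by a nonadaptive reduction.
\end{lemma}
\begin{proof}
Assume $W\ge1$, since otherwise every contract is optimal. Fix an integer $k\ge4$, and let $J=k(2B+2)+1$. For $0\le j\le J$ put $\beta_j=(1-1/k)^j$ and $\alpha_j=1-\beta_j$. For $j<J$ put $\Delta_j=u_a(\alpha_{j+1})-u_a(\alpha_j)$. Since $\alpha_{j+1}-\alpha_j=\beta_j/k=\beta_{j+1}/(k-1)$, Observation~\ref{obs:basic}(i) gives
\begin{equation}\label{eq:diff}
\Delta_j\ge u_p(\alpha_j)/k\qquad\text{and}\qquad u_p(\alpha_{j+1})\ge(k-1)\Delta_j .
\end{equation}
Let $1-\beta^\star$ be an optimal contract. Then $\beta^\star\ge\OPT/2^B\ge1/(4B2^B)\ge\beta_{J-1}$. The least $j$ with $\beta_j\le\beta^\star$ is therefore less than $J$, and it has $\beta_j\ge(1-1/k)\beta^\star$. As $f(S_\alpha)$ is nondecreasing, this index satisfies $\Delta_j\ge(1-1/k)\OPT/k$.

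We have $u_a(\alpha_0)=0$. For $j\ge1$, the number $k^ju_a(\alpha_j)$ is the optimal welfare of $\langle n,k^j\alpha_jf,k^jc\rangle$, an integer instance of polynomial bit length. So (b) lets us estimate every $u_a(\alpha_j)$ from below with error at most $\eta W$, where $\eta=1/(8k^2B)$. In the randomized case we take medians of repeated runs. Choose $j$ with the largest estimated $\Delta_j$, and output $\alpha_{j+1}$. By \eqref{eq:diff} and Observation~\ref{obs:basic}(iii),
\[
u_p(\alpha_{j+1})\ge(k-1)\Big(\frac{(1-1/k)\OPT}{k}-2\eta W\Big)\ge(1-3/k)\OPT.\qedhere
\]
\end{proof}

\subsection{The Ladder}

Fix integers $k,m\ge1$ and $L\ge2$, and let $\rho=1+1/k$. Let $I_1,\dots,I_L$ be $B$-bit instances from $(\F,\C)$, each with at most $n$ actions. Instance $I_i$ has functions $f_i,c_i$ and optimal welfare $W_i$. We say that $I_i$ \emph{wins} if $W_i\ge1$ and $W_i\ge\rho W_{i'}$ for all $i'\ne i$.

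\begin{lemma}[Ladder]\label{lem:ladder}
There are a $B^*$-bit instance $I^*$ from $(\F,\C)$ with at most $N=(m+1)Ln$ actions, where $B^*=O(mL(B+m\log(k+1)+\log N))$, and a map $\type:[0,1]\to[L]$, with the following property. If $I_i$ wins, then in $I^*$
\[
u_p(\alpha)\le4B^*\rho^{-m}\cdot\OPT\qquad\text{for every $\alpha$ with }\type(\alpha)\ne i .
\]
The map depends only on $n,B,k,m,L$ and is computable in polynomial time. The reward of $I^*$ can be evaluated in polynomial time from the $f_i$ alone, and its cost from the $c_i$ alone.
\end{lemma}
\begin{proof}
\textbf{Construction.} For $0\le j\le m$ let $\omega_j=k^m\rho^j$, an integer. Put
\[
Z=\omega_m2^B,\qquad\Gamma=2NZ,\qquad K_b=(N\Gamma)^b .
\]
For each $0\le j\le m$ and $i\in[L]$, create a \emph{block} $(j,i)$ holding a copy of the actions of $I_i$, and give it the number $b=jL+i$. Let $S^b$ be the part of $S$ in block $b$, and define
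\[
F(S)=\sum_{b=jL+i}\big(\omega_jf_i(S^b)+K_b|S^b|\big),\qquad
C(S)=\sum_{b=jL+i}\big(\omega_jc_i(S^b)+K_b|S^b|\big).
\]
Let $Q(S)$ count the pairs of actions in $S$ that lie in different blocks. If the costs admit the conflicts, take $(f^*,c^*)=(F,\,C+\Gamma Q)$. Otherwise take $(f^*,c^*)=(F-\Gamma Q,\,C)$.

In the first case, membership in $(\F,\C)$ is immediate. In the second, use the identity
\[
-\one{\{a,a'\}\subseteq S}=\one{S\cap\{a,a'\}\ne\emptyset}-\one{a\in S}-\one{a'\in S}.
\]
Each action loses at most $N\Gamma\le K_b$ of its additive weight, so $f^*\in\F$. The bound on $B^*$ and the claims about evaluation follow from the formulas.

Assign to block $b$ the window $[1/(2nK_b),\,Z/K_b]$. The windows are disjoint because $K_{b+1}>2nZK_b$. Set $\type(\alpha)=i$ if $1-\alpha$ lies in the window of a block $(j,i)$, and $\type(\alpha)=1$ if it lies in no window.

\textbf{Analysis.} Suppose that $I_i$ wins. Block $(m,i)$ contains a set of welfare $\omega_mW_i$, so Observation~\ref{obs:basic}(iii) gives $\omega_0W_i\le4B^*\rho^{-m}\OPT$. It suffices to show that $u_p(\alpha)>\omega_0W_i$ implies $\type(\alpha)=i$.

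Let $S=S_\alpha$ for such a contract. Then $\beta>0$ and $w(S)\ge u_p(\alpha)>\omega_0W_i\ge1$. A set meeting two blocks has welfare at most $NZ-\Gamma<0$. Hence $S$ is a nonempty subset of one block $(j,i')$, with number $b$. Every nonempty subset of block $b$ has reward in $[K_b,2nK_b]$, and $2nK_b<K_{b+1}$.

Sets in blocks with $j=0$ have welfare at most $\omega_0W_i$, so $j\ge1$. Suppose that $i'\ne i$, and let $T$ maximize welfare within the earlier block $(j-1,i)$. Then
\[
w(T)=\omega_{j-1}W_i\ge\omega_jW_{i'}\ge w(S)\qquad\text{and}\qquad f^*(T)<f^*(S).
\]
Since $\beta>0$, the agent strictly prefers $T$, a contradiction. So $i'=i$. Finally, $1\le\beta f^*(S)\le w(S)\le Z$, which places $\beta$ in the window of block $b$.
\end{proof}

\subsection{From Contracts to Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
It remains to derive (b) from (a) and from (d). Let $k=\lceil3/\eps\rceil$ and $T=k(B+2)$. Double the given instance, so that $W=0$ or $2\le W\le2^{B+1}$. For $0\le t\le T$, \emph{test $t$} must answer ``high'' if $W\ge\rho^{t+1}$ and ``low'' if $W\le\rho^{t-1}$.

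Efficient tests give (b), after their errors are reduced by repetition. If $W=0$, all tests answer ``low''. Otherwise test $0$ answers ``high'' and test $T$ answers ``low''. The last $t$ answered ``high'' then satisfies $\rho^{t-1}<W<\rho^{t+2}$, so $\rho^{t-1}$ is an $\eps$-estimate.

\textbf{Tests from (a).} Apply Lemma~\ref{lem:ladder} with $L=2$. Let $I_1$ be the given instance, and let $I_2$ consist of one action with reward $\rho^t$ and cost $0$. Multiply both by $k^T$ to make them integral. Then $I_1$ wins in the high case and $I_2$ wins in the low case. Choose $m\ge(8nk)^{1/\delta}$, so that $N^{1-\delta}\le(4mn)^{1-\delta}\le m/(2k)$. Enlarge $m$ until also $\log_2(4B^*)<m/(2k)$. A polynomial $m$ suffices, and
\[
\rho^m\ge2^{m/k}>4B^*\cdot2^{N^{1-\delta}}.
\]
Hence the type of a $2^{N^{1-\delta}}$-approximate contract for $I^*$ is the winner.

\textbf{Tests from (d).} Take $m=\lceil L^{\delta/2}\rceil$, so that $N^{1-\delta}\le3nL^{1-\delta/2}$. For a polynomially large $L$,
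\begin{equation}\label{eq:L}
\frac1{2N^{1-\delta}}-4B^*\rho^{-m}\ge\frac2L .
\end{equation}
Fix any distribution over the high and low inputs of test $t$. If it has no low inputs, always answer ``high''. Otherwise let $\nu$ be its conditional distribution on low inputs. Place the input in a uniformly random position $i\in[L]$, and fill the other positions with independent samples from $\nu$. Run the algorithm of (d) on the ladder. Let $X=1$ if its output has type $i$, and $X=0$ otherwise.

A high input wins, so $\mathbb{E}[X]\ge2/L$ by Lemma~\ref{lem:ladder} and \eqref{eq:L}. For an input drawn from $\nu$, the ladder is independent of $i$, so $\mathbb{E}[X]=1/L$. Answer ``high'' with probability $\frac12(1+X-\frac3{2L})$. This is correct with probability at least $\frac12+\frac1{4L}$ under the fixed distribution. There are finitely many inputs, so by the minimax principle a randomized query algorithm or protocol of the same cost has this success probability on every input. The majority of $O(L^2)$ runs is the required test.
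\end{proof}

\begin{corollary}\label{cor:np}
Unless $\mathsf{P}=\mathsf{NP}$, for no $\delta\in(0,1)$ does a deterministic polynomial-time algorithm find a $2^{n^{1-\delta}}$-approximate contract for explicitly given coverage rewards and additive costs.
\end{corollary}
\begin{proof}
Let $\F$ consist of the coverage functions with $\mu_A=0$ for $|A|>2$. This class is regular and admits conflicts, and its weights can be recovered with $O(n^2)$ value queries. Given a graph on $[n]$, let $f(S)$ be $|S|$ plus the number of edges meeting $S$, and let each vertex cost its degree. Then $w(S)$ is $|S|$ minus the number of edges inside $S$, so $W$ is the independence number. A $\frac1{2n}$-estimate determines it. Now apply Theorem~\ref{thm:law}.
\end{proof}

\section{Communication Complexity of Approximation for Subadditive $f$ and Supermodular $c$}\label{sec:sd}

For a reward $g$ and prices $p$, write $p(S)=\sum_{i\in S}p_i$. The \emph{surplus function} is
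\[
V_{g,p}(T)=\max_{S\subseteq T}\big(g(S)-p(S)\big).
\]

\begin{definition}[Surplus Dimension]\label{def:sd}
For $p\in\{0,\dots,2^B\}^n$ and $s\in\{1,\dots,2^B\}$, let
\[
\V_{p,s}=\{V_{g,p}: g\in\F[n,B],\ V_{g,p}([n])\le s\}.
\]
Sets $T_1,\dots,T_d$ are \emph{$\gamma$-shattered} by $\V_{p,s}$ if there are thresholds $r_1,\dots,r_d$ such that, for every $x\subseteq[d]$, some $V\in\V_{p,s}$ has $V(T_j)\ge r_j+\gamma s$ for $j\in x$ and $V(T_j)\le r_j-\gamma s$ for $j\notin x$. The \emph{surplus dimension} $\sd_\F(n,B,\gamma)$ is the largest such $d$ over all $p$ and $s$.
\end{definition}

\begin{theorem}\label{thm:sd}
Let $\F$ be a regular class of subadditive rewards, and let $\C$ be the class of supermodular costs. Statements (a)--(d) of Theorem~\ref{thm:law} hold in the communication model if and only if $\sd_\F(n,B,\gamma)$ is bounded by a polynomial in $n$, $B$ and $1/\gamma$. In that case (c) is achieved by a deterministic two-message protocol.
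\end{theorem}

\subsection{Matching Bounds from the Surplus Dimension}

We use the following covering bound, stated for our domain of $2^n$ sets.

\begin{fact}[\cite{ABCH97}; see {\cite[Theorem~12.8]{AB99}}]\label{fact:cover}
Let $\gamma\in(0,1)$. If $\V_{p,s}$ does not $\gamma$-shatter more than $d$ sets, then there is a list of $2^{O((d+1)(n+\log(1/\gamma))^2)}$ functions such that every $V\in\V_{p,s}$ is within $4\gamma s$ of one of them on all sets.
\end{fact}

\begin{lemma}\label{lem:upper}
A deterministic two-message protocol finds an $\eps$-estimate of the welfare with
\[
O\big(nB+(\sd_\F(n,B,\tfrac{\eps}{8n})+1)(n+\log\tfrac1\eps)^2\big)\text{ bits.}
\]
\end{lemma}
\begin{proof}
Bob sends the prices $p_i=c(\{i\})$. Let $\pi=c-p$ and $V=V_{f,p}$. By supermodularity, $\pi$ is nonnegative and monotone. Hence
\begin{equation}\label{eq:surplus}
W=\max_T\big(V(T)-\pi(T)\big).
\end{equation}
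Indeed, $V(T)-\pi(T)\ge w(T)$. Conversely, if $S\subseteq T$ attains $V(T)$, then $V(T)-\pi(T)\le w(S)$.

Alice computes $s=V([n])$ and sends it. If $s=0$, then $W=0$. Otherwise $V\in\V_{p,s}$, and subadditivity gives $s\le\sum_i\max\{0,w(\{i\})\}\le nW$. In the same message she names a function $\tilde V$ within $\eps s/(2n)$ of $V$, taken from the list of Fact~\ref{fact:cover} for $\gamma=\eps/(8n)$. Bob outputs $\max_T(\tilde V(T)-\pi(T))-\eps s/(2n)$. By \eqref{eq:surplus}, this lies between $W-\eps s/n\ge(1-\eps)W$ and $W$.
\end{proof}

\begin{lemma}\label{lem:lower}
Finding a $(\gamma/3)$-estimate of the welfare on $(B+n+2)$-bit instances requires $\Omega(\gamma\cdot\sd_\F(n,B,\gamma))$ bits.
\end{lemma}
\begin{proof}
Take a largest shattered collection, with its $p$ and $s$. We may assume it is nonempty. Then $\gamma\le1/2$ and all thresholds lie in $[\gamma s,(1-\gamma)s]$. At least a $\gamma$ fraction of them lie in one interval $[r,r+\gamma s]$ with $0<r\le s$. Keep only these sets, and call them $T_1,\dots,T_d$. Given $x\subseteq[d]$, Alice chooses a reward whose surplus on $T_j$ is at least $r+\gamma s\ge(1+\gamma)r$ for $j\in x$, and at most $r$ for $j\notin x$.

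Given $y\subseteq[d]$, Bob calls a nonempty set \emph{forbidden} if it is contained in no $T_j$ with $j\in y$. He takes
\begin{equation}\label{eq:forbid}
c_y(S)=p(S)+(s+1)\sum_{A\text{ forbidden}}\one{A\subseteq S}.
\end{equation}
This is a monotone supermodular $(B+n+2)$-bit function. A forbidden set has negative welfare, and every other set $S$ costs $p(S)$. Thus $W$ is the largest surplus of a set $T_j$ with $j\in y$, or $0$ if $y=\emptyset$. So $W\ge(1+\gamma)r$ if $x$ and $y$ intersect, and $W\le r$ otherwise. A $(\gamma/3)$-estimate separates the two cases, and Fact~\ref{fact:disj} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, statement (b) holds exactly when the dimension is polynomial. Supermodular costs admit conflicts, so Theorem~\ref{thm:law} applies. The reduction of Lemma~\ref{lem:grid} is nonadaptive, so all of its estimates fit into the same two messages.
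\end{proof}

\subsection{Coverage Rewards Are Easy}

\begin{corollary}\label{cor:coverage}
The class of coverage functions has surplus dimension $O(n^8/\gamma^2+nB)$. Hence, for coverage $f$ and supermodular $c$, a deterministic two-message protocol finds a $(1+\eps)$-approximate contract with $\mathrm{poly}(n,B,1/\eps)$ bits.
\end{corollary}
\begin{proof}
Fix $p$, $s$, and a $B$-bit coverage function $f$ with $V_{f,p}([n])\le s$. Its weights $\mu_A$ are integers by \eqref{eq:mobius}. Put $a_i=f(\{i\})-p_i\le s$, and define the \emph{overlap}
\[
\ell(S)=\sum_A\mu_A\max\{0,|S\cap A|-1\},\qquad\text{so that}\qquad f(S)-p(S)=\sum_{i\in S}a_i-\ell(S).
\]
Call a pair $\{i,j\}$ \emph{light} if $\ell(\{i,j\})\le s$, and call a set \emph{clean} if all of its pairs are light. A set $S$ attaining $V_{f,p}(T)$ is clean. Indeed, for distinct $i,j\in S$, optimality and submodularity give
\[
0\le f(S)-f(S\setminus\{i\})-p_i\le a_i-\ell(\{i,j\}).
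\]

Only sets $A$ that contain a light pair contribute to the overlap of a clean set. Since $\ell(\{i,j\})=\sum_{A\supseteq\{i,j\}}\mu_A$, their total weight $\bar\mu$ is at most $n^2s/2$. If $\bar\mu=0$, put $\tilde\ell=0$. Otherwise sample $t=\lceil n^7/\gamma^2\rceil$ of them independently, in proportion to their weights. Let $\tilde\ell(S)$ be the sample average of $\bar\mu\max\{0,|S\cap A|-1\}$. For clean $S$, each term has mean $\ell(S)$ and lies in $[0,n^3s/2]$. Hoeffding's inequality gives
\[
\Pr\big[|\tilde\ell(S)-\ell(S)|>\gamma s/2\big]\le2e^{-2t\gamma^2/n^6}\le2e^{-2n}<2^{-n}.
\]
So some sample is accurate on all clean sets.

Record the numbers $a_i$ and $\bar\mu$, the light pairs, and this sample. The record has $O(n^8/\gamma^2+nB)$ bits and determines $V_{f,p}$ to within $\gamma s/2$. Functions realizing different patterns on a shattered collection differ by at least $2\gamma s$ somewhere, so their records differ. This bounds the dimension.
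\end{proof}

\subsection{Gross Substitutes Rewards Are Hard}

\begin{corollary}\label{cor:gs}
There is a constant $\kappa>0$ such that the following holds for all $m\ge1$ and all positive multiples $q$ of $8$. For GS rewards and supermodular costs on $n=(m+1)(8q+1)$ actions, with bit length $O(n^2)$, every approximation ratio of at most $\kappa(8/7)^m/n^2$ requires $\Omega(2^{q/2})$ bits. In particular, a ratio of $2^{\Omega(\sqrt n)}$ requires $2^{\Omega(\sqrt n)}$ bits.
\end{corollary}
\begin{proof}
A word in $[8]^q$ agrees with at most $2^q8^{q/2}$ words in more than $q/2$ coordinates. A greedy choice therefore gives $d\ge2^{q/2}$ sets $T_1,\dots,T_d\subseteq[q]\times[8]$ of size $q$, with pairwise intersections of size at most $q/2$.

Given $x\subseteq[d]$, call a set $I$ independent if $|I|\le q$ and $|I\cap T_j|\le3q/4$ for all $j\notin x$. This defines a matroid. To see this, let $I,J$ be independent with $|I|<|J|$. At most one constraint $j$ is tight for $I$, since two would force $|I|\ge q$. If none is tight, any element of $J\setminus I$ can be added to $I$. If $j$ is tight, then $|J\setminus T_j|>|I\setminus T_j|$, and an element of $J\setminus(I\cup T_j)$ can be added.

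The rank of $T_j$ is $q$ for $j\in x$, and $3q/4$ otherwise. So these sets are $\frac18$-shattered, with $p=0$ and $s=q$. Let $I_1$ have the rank function as its reward and \eqref{eq:forbid} as its cost. Its welfare is $q$ if $x$ and $y$ intersect, and at most $3q/4$ otherwise. Let $I_2$ be one action with reward $7q/8$ and cost $0$. With $\rho=8/7$, instance $I_1$ wins in the first case and $I_2$ wins in the second. Apply Lemma~\ref{lem:ladder} with the conflicts on the cost side, where $B^*=O(n^2)$, and then Fact~\ref{fact:disj}. For the last claim take $m=q$.
\end{proof}

\section{Communication Complexity of the Optimal Contract}\label{sec:exact}

The \emph{description length} of a class $\G$ is $D_\G(n,B)=\log_2|\G[n,B]|$. We use two fixed functions,
\[
\idx(S)=\sum_{i\in S}2^{i-1}\qquad\text{and}\qquad\varphi(S)=2^n-2^{n-|S|}.
\]
The function $\varphi$ has $\mu_A=1$ for all $A$ and depends only on $|S|$. Adding it therefore preserves the coverage, submodular and GS classes.

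\begin{theorem}\label{thm:exact}
Let $\G$ be regular, and consider any of the following settings:
\begin{enumerate}\setlength\itemsep{-0.25em}
\item[(i)] $f\in\G$ and $c$ is supermodular;
\item[(ii)] $c\in\G$ and $f$ is submodular;
\item[(iii)] $f\in\G$, the class $\G$ is closed under adding $\varphi$, and $c$ is both GS and coverage.
\end{enumerate}
On $B$-bit instances, $\lceil D_\G(n,B)\rceil$ bits suffice to compute an optimal contract. Conversely, for some $B'=O(n+B)$, a protocol that does so on $B'$-bit instances with $C$ bits and $Q$ best-response queries satisfies
\[
C+(n+B)(Q+1)=\Omega\left(\frac{D_\G(n,B)}{n^2(n+B)}\right).
\]
\end{theorem}

For the upper bound, the holder of the function from $\G$ names it. We turn to the lower bound.

\subsection{Perturbations That Preserve GS and Coverage}

Following \cite{GS80}, partition the nonempty subsets of $[n]$ into at most $n^2$ \emph{codes}, according to their size and the sum of their elements modulo $n$. No two sets in a code differ by a single swap.

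\begin{lemma}\label{lem:code}
Let $a$ be the sum of an additive function and a coverage function that depends only on $|S|$. Let $h$ take values in $[0,H]$ and vanish outside one code. If $M\ge2^nH$, then $a+M\varphi-h$ is both GS and coverage.
\end{lemma}
\begin{proof}
By \eqref{eq:mobius}, the weights of $h$ are at most $2^nH$ in absolute value, while those of $a+M\varphi$ are at least $M$. So the function is coverage, and hence monotone and submodular. In the triple condition, the three sums are equal for $a+M\varphi$. Any two of the six sets involved have different sizes or differ by a swap, so at most one lies in the code. Subtracting $h$ thus lowers at most one sum.
\end{proof}

\subsection{From Description Length to Disjointness}

In settings (i) and (ii), let $s=\idx$ and let $\fam$ consist of all nonempty sets. In setting (iii), let $s=\idx+\varphi$ and let $\fam$ be a code on which $\G[n,B]$ has the most distinct restrictions. In all cases there are at least $2^{D_\G(n,B)/n^2}$ restrictions to $\fam$, and $s$ is injective on $\fam$. Also $1\le s(S)<\sigma:=2^{n+1}$ for every nonempty $S$.

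List $\fam$ as $S_1,\dots,S_z$ in increasing order of $s$, and let $S_0=\emptyset$. For a set function $v$, write $v_t=v(S_t)$ and $\Delta v_t=v_t-v_{t-1}$. For $g\in\G[n,B]$, let $\delta_t(g)=\Delta g_t$ in settings (i) and (iii), and $\delta_t(g)=-\Delta g_t$ in setting (ii).

\begin{lemma}\label{lem:sauer}
There are a set $T\subseteq[z]$ with $|T|\ge D_\G(n,B)/(n^2(n+B+2))$ and integers $r_t\in[-2^B,2^B)$ such that, for every $x\subseteq T$, some $g\in\G[n,B]$ has $\{t\in T:\delta_t(g)>r_t\}=x$.
\end{lemma}
\begin{proof}
Associate with $g$ the set of pairs $(t,r)$ with $r\in[-2^B,2^B)$ an integer and $\delta_t(g)>r$. This set determines $g$ on $\fam$, and it lies in a universe of size less than $2^{n+B+1}$. By the Sauer--Shelah lemma \cite{Sau72}, a family of VC dimension $d$ on this universe has at most $2^{(n+B+2)d}$ members. So a set of pairs of the stated size is shattered. Its pairs have distinct $t$, since exceeding a threshold implies exceeding all smaller ones.
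\end{proof}

\subsection{An Equal Revenue Instance Around an Arbitrary Function}

Set
\[
E=2^{B+4},\qquad R=64E\sigma^2,\qquad H=\sigma R,\qquad M=16RH .
\]
The party restricted to $\G$ receives $x\subseteq T$ and picks $g$ as in Lemma~\ref{lem:sauer}. The other party receives $y\subseteq T$, and puts $r'_t=r_t$ for $t\in y$ and $r'_t=2^B$ for all other $t\in[z]$. Thus $\delta_t(g)>r'_t$ exactly when $t\in x\cap y$. This party defines $h$ to be zero outside $\fam$, with
\[
\Delta h_t=\left\lfloor R\,\frac{\Delta s_t}{s_t}\right\rfloor-4r'_t-2 .
\]
Since $1/\sigma\le\Delta s_t/s_t\le1$, we have $0<\Delta h_t\le2R$ and $0\le h\le H$. The instance is
\[
(f,c)=\begin{cases}(Ms+4g,\ Ms-h)&\text{in settings (i) and (iii)},\\ (Ms+h,\ Ms+4g)&\text{in setting (ii)}.\end{cases}
\]
Its bit length is $O(n+B)$, and in every setting $0\le f-Ms\le H$.

\begin{lemma}\label{lem:member}
The instance belongs to the stated classes.
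\end{lemma}
\begin{proof}
We have $Ms+4g\in\G$ by the closure assumptions. In setting (iii), Lemma~\ref{lem:code} applies to $Ms-h$. In settings (i) and (ii) we have $s_t=t$, so $\Delta h_t$ is within $E$ of $R/t$. Since $R/t-R/(t+1)\ge R/\sigma^2>2E$, the increments of $h$ decrease. They also lie in $(0,M)$. Hence $Ms-h$ is an increasing convex function of the additive function $\idx$, and so is supermodular. Likewise $Ms+h$ is an increasing concave function of $\idx$, and so is submodular.
\end{proof}

Let $\beta_t=\Delta w_t/\Delta f_t$, and define the windows
\[
J_t=\frac{R}{Ms_t}\cdot\Big[1-\frac1{4\sigma},\ 1+\frac1{4\sigma}\Big].
\]
They do not depend on $x$ or $y$. Since $s_{t+1}/s_t>1+1/\sigma$, they are disjoint subintervals of $(0,1)$, in decreasing order.

\begin{lemma}\label{lem:revenue}
We have $\beta_t\in J_t$ for all $t\in[z]$. The best response to the contract $1-\beta$ is $S_t$, where $t$ is the last index with $\beta\le\beta_t$, or $t=0$ if there is none. Moreover, $\OPT>R$ if and only if $x\cap y\ne\emptyset$.
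\end{lemma}
\begin{proof}
Write $\Delta w_t=\Delta h_t+4\delta_t(g)=R\Delta s_t/s_t+e_t$. Then $|e_t|\le E$. Also $e_t\ge1$ for $t\in x\cap y$, and $e_t\le-1$ otherwise. Put $R_t=R+e_ts_t/\Delta s_t$. The difference $R_t-R$ has the sign of $e_t$, and $1\le|R_t-R|\le R/(64\sigma)$.

Since $0\le f-Ms\le H$, we can write $\Delta f_t=M\Delta s_t(1+\xi)$ and $f_t=Ms_t(1+\xi')$, with $|\xi|,|\xi'|\le1/(16R)$. Therefore
\[
\beta_t=\frac{R_t}{Ms_t(1+\xi)}\in J_t
\qquad\text{and}\qquad
|\beta_tf_t-R_t|=R_t\left|\frac{1+\xi'}{1+\xi}-1\right|\le\frac{2R}{4R}=\frac12 .
\]
In particular, $\beta_tf_t>R$ exactly when $t\in x\cap y$.

Moving from $S_{t-1}$ to $S_t$ changes the agent's utility by $(\beta_t-\beta)\Delta f_t$. As $\Delta f_t>0$ and the $\beta_t$ decrease, the stated set is the best among $S_0,\dots,S_z$.

Other sets exist only in setting (iii), and each gives the agent at most $E-\beta M$. If $\beta M>E$, this is negative. If $\beta M\le E$, then $S_1$ gives him at least $R-E-\beta M\sigma>E$. So these sets are never chosen. It follows that $\OPT=\max_t\beta_tf_t$.
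\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The parties run the protocol on this instance and simulate its queries using Lemma~\ref{lem:revenue}. If the queried $\beta$ lies in no window, the asking party knows the answer. If $\beta\in J_t$, the answer is $S_{t-1}$ or $S_t$. The asking party sends $t$ and receives the other function's values on these two sets, at a cost of $O(n+B)$ bits. One more simulated query at the output contract, together with one value of $f$, determines $\OPT$. This decides whether $x$ and $y$ intersect. Fact~\ref{fact:disj} and Lemma~\ref{lem:sauer} give the bound.
\end{proof}

\begin{corollary}\label{cor:exact}
Suppose that $f$ is both GS and coverage. Computing an optimal contract with polynomially many best-response queries requires $2^n/\mathrm{poly}(n)$ bits on $O(n)$-bit instances. This holds for supermodular $c$, and also for $c$ that is both GS and coverage.
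\end{corollary}
\begin{proof}
Let $\G$ be the class of functions that are both GS and coverage. It is regular and closed under adding $\varphi$. Some code has at least $(2^n-1)/n^2$ sets. By Lemma~\ref{lem:code}, $2^n\varphi-h\in\G$ for every $0/1$ function $h$ supported on it. So $D_\G(n,2n)\ge(2^n-1)/n^2$, and settings (i) and (iii) apply.
\end{proof}

\subsection{When Approximation Is No Easier}

When $f$ and $c$ can share their curvature, the description length governs approximation too. This extends the two inapproximability results of \cite{DFGR26} to subclasses, including the class in Corollary~\ref{cor:exact}.

\begin{proposition}\label{prop:like}
Consider setting (iii), or setting (i) with $\G$ closed under adding $|S|^2$. For every integer $\lambda\ge1$, finding a $\lambda$-approximate contract without best-response queries, on $n+1$ actions with bit length $O(n+B+\log\lambda)$, requires $\Omega(D_\G(n,B)/(n^2(n+B)))$ bits.
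\end{proposition}
\begin{proof}
Apply the proof of Lemma~\ref{lem:sauer} to the values $g_t$ in place of the increments, with thresholds in $[0,2^B)$. Choose $g$ and the $r'_t$ from $x$ and $y$ as before. Let $b(S_t)=2r'_t+1$ for $t\in[z]$, let $b(\emptyset)=0$, and let $b=2^{B+1}+1$ on all other sets. Let $\psi=\varphi$ in setting (iii) and $\psi(S)=|S|^2$ in setting (i). With $M'=\lambda2^{n+B+2}$, take
\[
f=M'\psi+2g\in\G,\qquad c=M'\psi+b .
\]
In setting (iii), $c$ is GS and coverage by Lemma~\ref{lem:code}, with $a=(2^{B+1}+1)\one{S\ne\emptyset}$. In setting (i), the second differences of $M'\psi$ equal $2M'\ge2\max b$ and its marginals are at least $M'$, so $c$ is monotone and supermodular. We have $W\ge1$ if $x$ and $y$ intersect. Otherwise every nonempty set has negative welfare.

Let $B'$ be a bound on the bit length that does not depend on $x,y$. Multiply $f$ and $c$ by $8B'\lambda$, and add an independent action with reward $1$ and cost $0$. If $x$ and $y$ are disjoint, then $u_p(\alpha)=\beta$, so a $\lambda$-approximation has $\beta\ge1/\lambda$. If they intersect, then $\OPT\ge2\lambda$ by Observation~\ref{obs:basic}(iii), applied before scaling. A $\lambda$-approximation must then induce a nonempty set of original actions. That set gives the agent nonnegative utility, so $\beta M'\le2^{B+1}$ and $\beta<1/\lambda$. The contract thus decides disjointness.
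\end{proof}

\begin{thebibliography}{DFGR26}
\small\setlength\itemsep{0pt}

\bibitem[ABCH97]{ABCH97} N.~Alon, S.~Ben-David, N.~Cesa-Bianchi, and D.~Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J. ACM}, 44(4), 1997.

\bibitem[AB99]{AB99} M.~Anthony and P.~Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.

\bibitem[BDF+12]{BDF12} A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and T.~Roughgarden. Sketching valuation functions. In \emph{SODA}, 2012.

\bibitem[BH11]{BH11} M.-F.~Balcan and N.~Harvey. Learning submodular functions. In \emph{STOC}, 2011.

\bibitem[BDFS26]{BDFS26} E.~Baldwin, P.~D\"utting, M.~Feldman, and M.~Schlesinger. Combinatorial contracts through demand types. arXiv:2604.15125, 2026.

\bibitem[DSS15]{DSS15} A.~Daniely, M.~Schapira, and G.~Shahaf. Inapproximability of truthful mechanisms via generalizations of the VC dimension. In \emph{STOC}, 2015.

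\bibitem[DLL26]{DLL26} X.~Deng, H.~Li, and C.~Liu. Approximating combinatorial contracts with arbitrary costs. arXiv:2609.35803, 2026.

\bibitem[DDPP24]{DDPP24} R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad. On supermodular contracts and dense subgraphs. In \emph{SODA}, 2024.

\bibitem[DV13]{DV13} S.~Dobzinski and J.~Vondr\'ak. Communication complexity of combinatorial auctions with submodular valuations. In \emph{SODA}, 2013.

\bibitem[DEFK21]{DEFK21} P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Combinatorial contracts. In \emph{FOCS}, 2021.

\bibitem[DEFK25]{DEFK25} P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Multi-agent combinatorial contracts. In \emph{SODA}, 2025.

\bibitem[DFG24]{DFG24} P.~D\"utting, M.~Feldman, and Y.~Gal-Tzur. Combinatorial contracts beyond gross substitutes. In \emph{SODA}, 2024.

\bibitem[DFGR26]{DFGR26} P.~D\"utting, M.~Feldman, Y.~Gal-Tzur, and A.~Rubinstein. When contracts get complex: Information-theoretic barriers. In \emph{SODA}, 2026.

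\bibitem[DFT24]{DFT24} P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen. Algorithmic contract theory: A survey. \emph{Foundations and Trends in Theoretical Computer Science}, 2024.

\bibitem[DRT19]{DRT19} P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. Simple versus optimal contracts. In \emph{EC}, 2019.

\bibitem[EFS24]{EFS24} T.~Ezra, M.~Feldman, and M.~Schlesinger. On the (in)approximability of combinatorial contracts. In \emph{ITCS}, 2024.

\bibitem[FY25]{FY25} M.~Feldman and L.~Yashin. Ultra-efficient contracts. Preprint, 2025.

\bibitem[GS80]{GS80} R.~Graham and N.~Sloane. Lower bounds for constant weight codes. \emph{IEEE Trans. Inform. Theory}, 26(1), 1980.

\bibitem[JS17]{JS17} M.~Joswig and B.~Schr\"oter. Matroids from hypersimplex splits. \emph{J. Combin. Theory Ser. A}, 151, 2017.

\bibitem[KS92]{KS92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4), 1992.

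\bibitem[KS94]{KS94} M.~Kearns and R.~Schapire. Efficient distribution-free learning of probabilistic concepts. \emph{J. Comput. Syst. Sci.}, 48(3), 1994.

\bibitem[Knu74]{Knu74} D.~Knuth. The asymptotic number of geometries. \emph{J. Combin. Theory Ser. A}, 16, 1974.

\bibitem[KNR99]{KNR99} I.~Kremer, N.~Nisan, and D.~Ron. On randomized one-round communication complexity. \emph{Computational Complexity}, 8(1), 1999.

\bibitem[Mur96]{Mur96} K.~Murota. Valuated matroid intersection I and II. \emph{SIAM J. Discrete Math.}, 9(4), 1996.

\bibitem[NS06]{NS06} N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{J. Econ. Theory}, 129(1), 2006.

\bibitem[PSS08]{PSS08} C.~Papadimitriou, M.~Schapira, and Y.~Singer. On the hardness of being truthful. In \emph{FOCS}, 2008.

\bibitem[Raz92]{Raz92} A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.

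\bibitem[RGP02]{RGP02} H.~Reijnierse, A.~van Gellekom, and J.~Potters. Verifying gross substitutability. \emph{Economic Theory}, 20, 2002.

\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13, 1972.

\end{thebibliography}
\end{document}
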